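\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}

\title{An elementary proof of the uniqueness of the unexpected quartic in $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general triple point is expected to impose six conditions on the plane quartics through a finite set $Z$. Farnik, Galuppi, Sodomaco and Trok proved that, up to projective equivalence, exactly one set $Z$ admits an unexpected quartic, namely the nine points of the root system $B_3$. We give a short, self-contained proof. We differentiate the equation of the quartic with respect to its triple point and count the roots of a binary form. This shows that $Z$ lies on four lines through each of its points, and the coordinates of $Z$ follow.
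\end{abstract}

\maketitle

\section{Introduction}

Interpolation problems ask how many curves of a given degree pass through given points with given multiplicities. Counting conditions suggests an answer, and one would like to know when this answer is wrong. Cook II, Harbourne, Migliore and Nagel \cite{CHMN} studied the case of one general multiple point together with an arbitrary set of simple points.

The ground field is $\C$ throughout. For a finite set $Z\subset\PP^2$ and a point $P\notin Z$, let $I(Z)_d$ be the space of homogeneous polynomials of degree $d$ vanishing on $Z$. Let $I(Z+mP)_d$ be the subspace of those having multiplicity at least $m$ at $P$.

\begin{definition}
The set $Z$ \emph{admits an unexpected curve of degree $d$} if a general point $P$ satisfies
\[
\dim I(Z+(d-1)P)_d>\max\left\{\dim I(Z)_d-\binom d2,\ 0\right\}.
\]
\end{definition}

The first example is due to Di Gennaro, Ilardi and Vall\`es \cite[Proposition 7.3]{DIV}.

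\begin{example}\label{ex:B3}
Let $B_3\subset\PP^2$ consist of the nine points
\[
[1,0,0],\quad [0,1,0],\quad [0,0,1],\quad [1,\pm1,0],\quad [\pm1,0,1],\quad [0,\pm1,1].
\]
Each coordinate line contains four of them, and these three lines cover $B_3$.
\end{example}

Our purpose is to give a new proof of the main theorem of Farnik, Galuppi, Sodomaco and Trok \cite{FGST}.

\begin{thm}\label{thm:main}
A finite set $Z\subset\PP^2$ admits an unexpected quartic if and only if it is projectively equivalent to $B_3$.
\end{thm}

The proof in \cite{FGST} treats sets with four collinear points by a case analysis of specializations of $P$. For the other sets it uses stability of vector bundles and a computer calculation. A shorter proof was found by Dimca \cite[Section 4]{Di}. It combines a lower bound for the degree of Jacobian syzygies, a numerical criterion for freeness, Hirzebruch's inequality, and bounds and classification results for supersolvable arrangements. Both proofs rest on the structure theory of \cite{CHMN}. Related classifications in the dual plane are those of line arrangements with a minimal cubic derivation \cite{BT} and of reduced convex foliations of degree three \cite[Corollaire 6.9]{BM}.

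The proof below uses none of these results. It needs only linear algebra, unique factorization, and the fact that a nonzero binary form of degree $k$ has at most $k$ roots.

Some of its ingredients have antecedents. The key step, Proposition \ref{pro:identity}, is an elementary substitute for the Grauert--M\"ulich theorem \cite{GM}, whose usual proof also differentiates along a family. It implies that the equation of the quartic, as a function of $P$, is a cubic with a triple point. This was observed for $B_3$ by Bauer, Malara, Szemberg and Szpond \cite{BMSS}, and was studied in general in \cite[Section 4]{HMNT}; see also Trok \cite[Section 6]{Tr}. Corollary \ref{cor:incidence} is dual to familiar counts of the singular points and tangencies of a foliation along a line. The division into two cases, according to whether four points are collinear, comes from \cite{FGST}.

In Section \ref{sec:existence} we check that $B_3$ admits an unexpected quartic. In Section \ref{sec:differential} we differentiate with respect to $P$ and obtain two incidence conditions. In Section \ref{sec:uniqueness} we deduce Theorem \ref{thm:main} from them.

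\section{An unexpected quartic in \texorpdfstring{$\PP^2$}{P2}}\label{sec:existence}

A \emph{connecting line} of a finite set is a line containing at least two of its points. As in \cite{FGST}, a line is \emph{$k$-rich} if it contains exactly $k$ points of the set.

The following statement is well known. The quartic in the proof is the one written out in \cite[Section 2]{BMSS}.

\begin{proposition}\label{pro:existence}
The set $B_3$ admits an unexpected quartic.
\end{proposition}

\begin{proof}
The restriction of an element of $I(B_3)_4$ to $z=0$ is a multiple of $xy(x^2-y^2)$, and similarly for the other coordinate lines. Hence $I(B_3)_4$ has the basis
\[
xy(x^2-y^2),\quad yz(y^2-z^2),\quad zx(z^2-x^2),\quad x^2yz,\quad xy^2z,\quad xyz^2,
\]
and it suffices to find a nonzero element of $I(B_3+3P)_4$. For $P=[a,b,c]$ take
\[
x(bz-cy)^3+y(cx-az)^3+z(ay-bx)^3.
\]
The three linear forms in parentheses vanish at $P$, so the multiplicity at $P$ is at least three. The restriction to $z=0$ is $c^3xy(x^2-y^2)$. By cyclic symmetry, the quartic is nonzero and vanishes on $B_3$.
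\end{proof}

\section{Differential conditions on unexpected curves}\label{sec:differential}

In this section we work in an affine chart $\C^2\subset\PP^2$, and we regard $P=(p_1,p_2)$, $X=(x_1,x_2)$ and $U=(u_1,u_2)$ as variables. By a \emph{form of degree $k$} we mean an element of $\C[P,U]$ that is homogeneous of degree $k$ in $U$.

We say that $h\in\C[P,U]$ \emph{passes through} a point $Q\in\C^2$ if $h(P,Q-P)$ is the zero polynomial in $P$. Distinct points $Q$ give vectors $Q-P$ that are not proportional over the field $\C(P)$. Therefore
\begin{equation}\label{eq:roots}
\text{a nonzero form of degree $k$ passes through at most $k$ points.}
\end{equation}

\begin{definition}
A \emph{family of degree $e\ge1$} is a pair $(f,g)$ of nonzero coprime forms of degrees $e-1$ and $e$. Its \emph{base points} are the points through which $f+g$ passes.
\end{definition}

\begin{lemma}\label{lem:family}
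Let $Z\subset\C^2$ be a finite set with $|Z|\ge2d+1$, and assume that $I(Z+(d-1)P)_d\ne0$ for general $P$. Then there is a family of some degree $e\le d$ such that all but at most $d-e$ points of $Z$ are base points. In particular, at least $2e+1$ points of $Z$ are base points.
\end{lemma}

\begin{proof}
A polynomial in $X$ of degree at most $d$, with multiplicity at least $d-1$ at $P$, is a sum of two homogeneous polynomials in $X-P$ of degrees $d-1$ and $d$. Vanishing on $Z$ is a linear system in their coefficients, whose matrix has entries in $\C[P]$. This system has a nonzero solution for general $P$, hence over $\C(P)$, and hence over $\C[P]$.

We obtain forms $f_0,g_0$ of degrees $d-1$ and $d$, not both zero, whose sum passes through every point of $Z$. By \eqref{eq:roots}, neither is zero. Write $f_0=hf$ and $g_0=hg$, where $h$ is a greatest common divisor. Then $h$ is a form of degree $d-e$ with $1\le e\le d$, and $(f,g)$ is a family of degree $e$. By \eqref{eq:roots}, $h$ passes through at most $d-e$ points. All other points of $Z$ are base points.
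\end{proof}

\begin{proposition}\label{pro:identity}
If a family $(f,g)$ of degree $e$ has at least $2e+1$ base points, then
\begin{equation}\label{eq:identity}
f(P+tU,U)=f(P,U)+t\,g(P,U),\qquad g(P+tU,U)=g(P,U).
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta=u_1\,\partial/\partial p_1+u_2\,\partial/\partial p_2$, and let $Q$ be a base point. Substituting $P=Q-tU$ in $(f+g)(P,Q-P)=0$ and dividing by $t^{e-1}$, we get
\begin{equation}\label{eq:base}
f(Q-tU,U)+t\,g(Q-tU,U)=0.
\end{equation}
Differentiate with respect to $t$, and then put $t=1$ and $U=Q-P$. We find that at $(P,Q-P)$ we have $g-\delta f=\delta g$, in addition to $g=-f$. Hence the form
\[
f\,\delta g+g\,(g-\delta f)
\]
passes through every base point. Its degree is $2e$, so it is zero by \eqref{eq:roots}.

Since $f$ and $g$ are coprime, $g$ divides $\delta g$. But $\delta$ lowers the degree in $P$, so $\delta g=0$, and then $\delta f=g$. Taylor's formula in $t$ now gives \eqref{eq:identity}.
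\end{proof}

\begin{corollary}\label{cor:incidence}
Let $(f,g)$ be a family of degree $e$ with at least $2e+1$ base points.
\begin{enumerate}
\item If $Q$ is a base point, then all base points lie on at most $e$ lines through $Q$.
\item Assume that $e=4$. If two distinct lines meet at $X_0\in\C^2$ and each contains at least three base points, then $X_0$ is a base point.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Putting $t=0$ in \eqref{eq:base} gives $f(Q,U)=0$. So every base point $Q'$ satisfies $g(Q,Q'-Q)=0$, and it suffices to show that the polynomial $g(Q,U)\in\C[U]$ is nonzero. If it were zero, then by \eqref{eq:identity} both $f$ and $g$ would vanish at all points $(Q+tU,U)$. These points are dense in the irreducible quadric $\det(P-Q,U)=0$ in $\C^4$, so $f$ and $g$ would have a common factor.

(2) Let $F(P,X)=(f+g)(P,X-P)$. It has degree four in $X$. Putting $t=1$ in \eqref{eq:identity} gives $F(P,X)=f(X,X-P)$, so it has degree three in $P$.

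Let $L$ be one of the two lines. Choose three base points on $L$, and let $P_0$ be any other point of $L$. Since $F$ lies in the cube of the ideal $(x_1-p_1,x_2-p_2)$, the polynomials
\[
F(P_0,X),\qquad \frac{\partial F}{\partial p_1}(P_0,X),\qquad \frac{\partial F}{\partial p_2}(P_0,X)
\]
vanish at least doubly at $X=P_0$. They also vanish at the three base points, and they have degree at most four. So they vanish on $L$, and in particular at $X_0$.

Thus the polynomial $F(P,X_0)\in\C[P]$ vanishes along $L$ together with its gradient, and it is divisible by the square of the equation of $L$. The same holds for the other line. As its degree is at most three, it is zero.
\end{proof}

\section{Unexpected quartics and 4-rich lines}\label{sec:uniqueness}

Let $Y\subset\PP^2$ be a finite set, not contained in a line, each of whose points lies on at most $e$ connecting lines. Joining the points of $Y$ on a line to a point of $Y$ off that line, we see that no line contains more than $e$ points of $Y$. Counting along the lines through one point then gives
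\begin{equation}\label{eq:count}
|Y|\le 1+e(e-1).
\end{equation}

\begin{lemma}\label{lem:rich}
Let $Y\subset\PP^2$ be a finite set of at least nine points, each lying on at most four connecting lines. If $Y$ has a $4$-rich line $L$, then $Y$ is projectively equivalent to $B_3$.
\end{lemma}

\begin{proof}
Take $L$ as the line at infinity and let $T=Y\setminus L$, so that $|T|\ge5$. The connecting lines through a point of $T$ must be the four lines joining it to $Y\cap L$. Hence every pair of points of $T$ has one of the four directions given by $Y\cap L$.

Five points of $T$ form ten pairs. Three of these pairs have the same direction, and two of those three share a point. So some line $M$ contains three points of $T$. Its point at infinity is in $Y$, so it contains no further point of $T$.

Choose affine coordinates $x,y$ in which $M$ is $y=0$. Write the three points as $(r,0)$ with $r\in R$, and the three directions other than that of $M$ as $(s,1)$ with $s\in S$. After a translation $x\mapsto x+\alpha$ and a shear $x\mapsto x+\beta y$, the elements of $R$ sum to zero, and so do those of $S$.

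A point $(u,v)\in T\setminus M$ is joined to the three points of $T\cap M$ by lines in three different directions. Therefore
\[
R=\{u-vs : s\in S\}.
\]
Summing the elements gives $u=0$. Since $T\setminus M$ has at least two points, the vertical direction occurs, that is, $0\in S$. Hence also $0\in R$, and after rescaling $x$ and $y$ we have $R=S=\{0,1,-1\}$. Now $R=-vS$ forces $v=\pm1$. Thus $Y\subseteq B_3$, and equality holds because $|Y|\ge9$.
\end{proof}

\begin{proposition}\label{pro:nine}
Let $Z\subset\PP^2$ be a finite set of at least nine points, no five of them collinear. If $I(Z+3P)_4\ne0$ for general $P$, then $Z$ is projectively equivalent to $B_3$.
\end{proposition}

\begin{proof}
Choose an affine chart containing $Z$ and all intersection points of its connecting lines. Take a family of degree $e\le4$ as in Lemma \ref{lem:family}, and let $Y$ be the set of its base points that lie in $Z$. Then $|Y|\ge e+5$, so $Y$ is not contained in a line. Corollary \ref{cor:incidence}(1) and \eqref{eq:count} give $e+5\le1+e(e-1)$. This forces $e=4$, and hence $Y=Z$. In particular, every point of $Z$ lies on at most four connecting lines. If $Z$ has a $4$-rich line, Lemma \ref{lem:rich} finishes the proof.

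Suppose that it has none. Each connecting line through a point of $Z$ then contains at most two of the other points, of which there are at least eight. So every point of $Z$ lies on exactly four $3$-rich lines. Take a $3$-rich line $L$ and a point $Q\in Z\setminus L$. One of the four $3$-rich lines through $Q$ meets $L$ at a point $X_0\notin Z$. By Corollary \ref{cor:incidence}(2), $X_0$ is a base point. The line $L$ is $4$-rich for $Z\cup\{X_0\}$, so by Corollary \ref{cor:incidence}(1) this set satisfies the hypotheses of Lemma \ref{lem:rich}. This is impossible, because it has at least ten points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One implication is Proposition \ref{pro:existence}. For the other, let $Z$ admit an unexpected quartic.

Suppose that a line $L$ contains at least five points of $Z$, and let $k=|Z\setminus L|$. The quartics through $Z$ are the unions of $L$ with the cubics through the other $k$ points, so $\dim I(Z)_4\ge10-k$. A cubic with a triple point at a general point $P$ consists of three lines through $P$, and the $k$ points lie on $k$ different lines through $P$. Hence
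\[
\dim I(Z+3P)_4=\max\{4-k,0\}\le\max\{\dim I(Z)_4-6,0\},
\]
a contradiction. So no five points of $Z$ are collinear. If $|Z|\ge9$, we conclude by Proposition \ref{pro:nine}.

If $|Z|\le8$, then $\dim I(Z+3P)_4\ge\dim I(Z)_4-5\ge10-|Z|$. Add $9-|Z|$ new points one at a time, each lying on no connecting line of the previous ones. Each new point lowers the dimension by at most one, so the resulting set satisfies the hypotheses of Proposition \ref{pro:nine}. It is therefore equivalent to $B_3$. But its last point lies on no $4$-rich line, whereas every point of $B_3$ does.
\end{proof}

We close with two other known results that follow in the same way.

\begin{remark}
A set $Z$ with no three collinear points admits no unexpected curve of any degree $d$. This is \cite[Corollary 6.8]{CHMN}, and the survey \cite[Section 2]{HMN} asks for a direct proof. Suppose that such a curve exists. Adding points as above if necessary, we may assume that $|Z|\ge2d+1$ and $I(Z+(d-1)P)_d\ne0$. By Lemma \ref{lem:family} and Corollary \ref{cor:incidence}(1), some $2e+1$ points of $Z$ lie on at most $e$ lines through one of them. Three of these points are then collinear.
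\end{remark}

\begin{remark}
There are no unexpected cubics over $\C$, as proved by Akesseh \cite{Ak} and in \cite{FGST}. Indeed, arguing as in the proof of Theorem \ref{thm:main}, such a cubic would give a set $Z$ of at least seven points, no four collinear, with $I(Z+2P)_3\ne0$. Lemma \ref{lem:family}, Corollary \ref{cor:incidence}(1) and \eqref{eq:count} give $e+4\le1+e(e-1)$ with $e\le3$. So $e=3$, and $Z$ consists of seven points, each on three $3$-rich lines. This is the Fano plane, which can be realized only in characteristic two.
\end{remark}

\end{document}
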